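\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\inv}{^{-1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Strongly self-absorbing Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cuntz algebras $\OO_2$ and $\OO_\infty$ and the Jiang-Su algebra $\ZZ$ are known to contain $C^*$-diagonals. We settle the question of whether their absorption properties can be made to respect a Cartan subalgebra. The only strongly self-absorbing Cartan pairs are the UHF algebras of infinite type with their standard diagonals. We also classify the pairs that are strongly self-absorbing up to finitely many colors, and these are again AF. A finite-dimensional $C^*$-diagonal absorbs only AF pairs, and Kirchberg's embedding and absorption theorems fail for every choice of Cartan subalgebras in $\OO_2$ and $\OO_\infty$.
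\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In \cite{SW} Sibbel and Winter construct a $C^*$-diagonal with Cantor spectrum in the Cuntz algebra $\OO_2$. Evington and Sibbel \cite{ESdiag}, building on work of Li \cite{Li}, have since found diagonals in all classifiable simple $C^*$-algebras, in particular in all the known strongly self-absorbing algebras of Toms and Winter \cite{TW}. By passing to an infinite tensor power one gets, in each of the latter, a diagonal for which the resulting pair is isomorphic to its own tensor square.

Strongly self-absorbing algebras organize the structure theory of nuclear $C^*$-algebras, through Kirchberg's theorems on $\OO_2$ and $\OO_\infty$ \cite{KP} and Winter's theorem that finite nuclear dimension implies $\ZZ$-stability \cite{Win}. Dimension and comparison have counterparts for dynamical systems and Cartan pairs \cite{GWY, Kerr, LLW}, and the problem is whether tensorial absorption has one too. Does $\ZZ$, $\OO_\infty$, or $\OO_2$ contain a Cartan subalgebra making the pair \emph{strongly} self-absorbing, or one for which the corresponding absorption theorem holds for pairs?

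We show here that the answer is no in every case, and we determine all strongly self-absorbing Cartan pairs. The method is to pass to the Weyl groupoid, where an approximate intertwining by normalizers becomes an exact statement about arrows.

The closest earlier results that we know of concern particular pairs. The standard Cartan pair in $\OO_2$ is not isomorphic to its square \cite{Mat}, and dimension invariants are used in \cite{ESdad, KW} to tell apart particular diagonals in Cuntz algebras and in the CAR algebra. Our results apply to all unital separable Cartan pairs, with arbitrary spectrum and arbitrary twist.

We do not know of an established definition of strong self-absorption for pairs, so we treat a whole range of them. The obvious one asks that the unitaries in the definition of Toms and Winter be normalizers. This may be too much to ask when the spectrum is connected, as it is in $\ZZ$. We therefore also allow a sum of $m$ conjugations by arbitrary normalizers, in the spirit of the colored equivalence of \cite{BBSTWW}.

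In Section~\ref{absorption} we show that a diagonal with finite covering dimension and finite dynamic asymptotic dimension absorbs only AF pairs. Thus, for diagonals, finite dimension \emph{excludes} $\ZZ$-stability.

In Section~\ref{flip} we show that if the half-flip of a pair is approximately inner with $m$ colors, then both dimensions are less than $m$.

In Section~\ref{ssa} we combine these facts to prove the main result, Theorem~\ref{main}. With one color, the strongly self-absorbing pairs are the standard pairs in UHF algebras of infinite type. With two or more colors, they are the AF pairs whose algebra is simple, has a unique trace, and is isomorphic to its square (and is not $\C$).

In Section~\ref{infinite} we show that the bound of Section~\ref{flip} is exact for principal purely infinite groupoids.

In Section~\ref{kirchberg} we rule out Cartan versions of Kirchberg's three theorems.

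\section{Preliminaries}
\label{prelim}

All $C^*$-algebras are separable and unital, all homomorphisms are unital $*$-homomorphisms, and tensor products are minimal. By a \emph{pair} $(A,D)$ we mean a $C^*$-algebra $A$ with a Cartan subalgebra $D$ in the sense of \cite{Ren}. A \emph{normalizer} is an element $v\in A$ with $vDv^*\cup v^*Dv\subseteq D$.

By \cite[Theorem~5.9]{Ren}, $A$ is the reduced $C^*$-algebra of a twist over a second countable, locally compact Hausdorff, \'etale groupoid $G$, and $D=C(X)$, where $X$ is the compact unit space of $G$. This \emph{Weyl groupoid} is an isomorphism invariant of the pair, and $D$ is a \emph{diagonal} when $G$ is principal. We write $r$ and $s$ for the range and source maps, and $G_y=s\inv(y)$.

We regard the elements of $A$ as continuous sections, vanishing at infinity, of a Hermitian line bundle over $G$. Then $|a(\gamma)|\le\|a\|$, every compactly supported continuous section belongs to $A$, and $D$ consists of the sections vanishing off $X$. An element $v$ is a normalizer if and only if its open support $\supp v$ is a bisection \cite[Proposition~4.8]{Ren}, and then $\|v\|$ is its supremum norm. For a normalizer $v$ the convolution formula gives
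\begin{equation}
\label{conjugate}
\bigl|(v^*av)(\gamma)\bigr|=|v(\xi)|\,\bigl|a(\xi\gamma\eta\inv)\bigr|\,|v(\eta)|,
\end{equation}
where $\xi,\eta\in\supp v$ are the elements with $s(\xi)=r(\gamma)$ and $s(\eta)=s(\gamma)$. If one of these does not exist, the left side is $0$.

If $(B,C)$ is a second pair, with Weyl groupoid $H$, then
\[
(A,D)\otimes(B,C):=(A\otimes B,D\otimes C)
\]
is a pair with Weyl groupoid $G\times H$, and $|(a\otimes b)(\gamma,\eta)|=|a(\gamma)|\,|b(\eta)|$ \cite[Lemma~5.1]{BL}. We say that $(A,D)$ \emph{absorbs} $(B,C)$ if this tensor product is isomorphic to $(A,D)$.

\begin{notn}
The Weyl groupoids of $(A,D)$ and $(B,C)$ will always be called $G$ and $H$, and their unit spaces $X$ and $Y$. We fix metrics on the unit spaces, both denoted by $d$. For a subset $K$ of a groupoid, $K^{(n)}$ is the set of products of $n$ elements of $K$, while $K^n$ is the Cartesian power.
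\end{notn}

We need two notions of dimension. By \cite{Ost}, $\dim X<m$ if and only if $X$ has finite open covers of arbitrarily small mesh that are unions of $m$ families of pairwise disjoint sets. The \emph{dynamic asymptotic dimension} of \cite{GWY} satisfies $\dad G<m$ if and only if for every open relatively compact $K\subseteq G$ there are open sets $W_1,\dots,W_m$ covering $X$ such that each of the sets
\[
K|_{W_i}:=\{\gamma\in K:s(\gamma),r(\gamma)\in W_i\}
\]
generates a relatively compact subgroupoid. A relatively compact set is covered by finitely many bisections, so its intersections with the fibers $G_y$ have bounded cardinality.

We call $(A,D)$ an \emph{AF pair} if $A$ is the closure of an increasing union of finite-dimensional subalgebras $A_n$, each with a system of matrix units consisting of normalizers, such that every matrix unit of $A_n$ is a sum of matrix units of $A_{n+1}$ and the diagonal matrix units generate $D$. Two AF pairs are isomorphic as soon as their algebras are (\cite{Kri}; see also \cite[Chapter~5]{Pow}). The AF pair in a UHF algebra is the \emph{standard} one, a tensor product of matrix algebras with their diagonals.

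The next two lemmas are well known.

\begin{lem}
\label{AF}
If $G$ is principal and $\dim X=\dad G=0$, then $(A,D)$ is an AF pair.
\end{lem}

\begin{proof}
The groupoid $G$ is an increasing union of symmetric compact open sets $K\supseteq X$. The subgroupoid generated by such a $K$ is relatively compact, so for some $n$ it has at most $n$ elements with any given source. It therefore equals $K^{(n)}$, and is compact and open. By \cite[Theorem~3.9]{GPS}, $G$ is the tail equivalence relation of a Bratteli diagram.

For paths $\mu,\nu$ from the root to a common vertex, let $Z(\mu,\nu)$ be the corresponding compact open bisection. The line bundle is trivial over this totally disconnected set, which is therefore the support of a partial isometry. We choose matrix units $e_{\mu,\nu}$ with these supports by induction on the length. Given those of length $n$, put
\[
e_{\mu f,\nu f}=e_{\mu,\nu}1_{Z(\nu f,\nu f)}
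\]
for each edge $f$ that continues $\mu$ and $\nu$. This gives one block of matrix units for each $f$. The blocks whose edges end at a given vertex are joined into a full system by choosing one partial isometry from the first block to each of the others.

The diagonal matrix units generate $C(X)$. Hence the closed span of all the matrix units contains every continuous section supported in some $Z(\mu,\nu)$, and so it is $A$.
\end{proof}

\begin{lem}
\label{comparison}
Let $(A,D)$ be an AF pair, and let $p,q\in D$ be projections with $\tau(p)<\tau(q)$ for every tracial state $\tau$ of $A$. Then there is a normalizer $w$ with $w^*w=p$ and $ww^*\le q$.
\end{lem}

\begin{proof}
For large $n$, both $p$ and $q$ are sums of diagonal matrix units of $A_n$. Suppose that for every such $n$ the rank of $p$ exceeded that of $q$ in some summand of $A_n$. Extend the normalized traces of these summands to states of $A$. Any weak$^*$ cluster point is a tracial state with $\tau(p)\ge\tau(q)$, which is impossible. So for some $n$ we can take $w$ to be a sum of matrix units of $A_n$.
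\end{proof}

\section{Absorption and dimension}
\label{absorption}

\begin{thm}
\label{absorb}
Suppose that $G$ is principal and that $\dim X$ and $\dad G$ are finite. Then every pair absorbed by $(A,D)$ is an AF pair.
\end{thm}

The point is that both dimensions grow along Cartesian powers unless they vanish. We use the Hex theorem in the following form \cite{Gale}. Call two points of $\{0,\dots,n\}^k$ \emph{adjacent} if they differ by at most $1$ in every coordinate. If the points are colored with $1,\dots,k$, then for some $i$ there is a path of adjacent points, all of color $i$, along which the $i$th coordinate goes from $0$ to $n$.

The first lemma is classical, see \cite{Hur}. The second is the groupoid form of a result on coarse spaces \cite{BB}.

\begin{lem}
\label{dim product}
If $\dim Y>0$, then $\dim(X\times Y^k)\ge k$ for all $k$.
\end{lem}

\begin{proof}
It suffices to show that $\dim Y^k\ge k$. Since $Y$ is compact, some connected component of $Y$ contains two points $y\ne y'$. Give $Y^k$ the maximum metric, and suppose that it has a finite open cover of mesh less than $d(y,y')$ that is a union of $k$ families of disjoint sets. Choose $\lambda>0$ so that every open ball of radius $\lambda$ lies in a member of the cover. By connectedness there are points $y=y_0,y_1,\dots,y_n=y'$ with $d(y_j,y_{j+1})<\lambda$.

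For $t\in\{0,\dots,n\}^k$ choose a member $U_t$ containing the ball of radius $\lambda$ about $(y_{t_1},\dots,y_{t_k})$, and color $t$ by a family to which $U_t$ belongs. If $t$ and $t'$ are adjacent then $U_t$ meets $U_{t'}$, so $U_t=U_{t'}$ if they also have the same color. By the Hex theorem, a single member of the cover contains points with $i$th coordinates $y$ and $y'$, contrary to the bound on the mesh.
\end{proof}

\begin{lem}
\label{dad product}
If $\dad H>0$, then $\dad(G\times H^k)\ge k$ for all $k$.
\end{lem}

\begin{proof}
There is an open relatively compact set $K\subseteq H$ that lies in no relatively compact subgroupoid. We may assume that $K$ is symmetric and contains $Y$. Each $K^{(n)}$ is relatively compact, so these sets increase strictly with $n$.

Put $L=X\times K^k$, and suppose that $\dad(G\times H^k)<k$. Then there is an open cover $W_1,\dots,W_k$ of $X\times Y^k$ such that each $L|_{W_i}$ generates a relatively compact subgroupoid $L_i$. Choose $n\ge2$ so that no $L_i$ has more than $n$ elements with the same source.

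Take $g_1,\dots,g_n\in K$ with $g_n\cdots g_1\in K^{(n)}\setminus K^{(n-1)}$. The elements
\[
h_0=s(g_1),\qquad h_j=g_j\cdots g_1\quad(1\le j\le n)
\]
are distinct, since otherwise the product could be shortened. Fix $x\in X$, and for $t\in\{0,\dots,n\}^k$ put
\[
\gamma_t=(x,h_{t_1},\dots,h_{t_k}).
\]
These elements are distinct and have a common source, and $\gamma_{t'}\gamma_t\inv\in L$ whenever $t$ and $t'$ are adjacent.

Color $t$ by some $i$ with $r(\gamma_t)\in W_i$. The Hex theorem gives a path of one color $i$ through at least $n+1$ distinct points. If $t^0$ is its first point, then $\gamma_t\gamma_{t^0}\inv\in L_i$ for every $t$ on the path. Thus $L_i$ has $n+1$ elements with the same source, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
If $(A,D)$ absorbs $(B,C)$, then $G\cong G\times H^k$ for every $k$. Hence $H$ is principal, and $\dim Y=\dad H=0$ by Lemmas~\ref{dim product} and \ref{dad product}. Now apply Lemma~\ref{AF}.
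\end{proof}

\begin{cor}
\label{no Z}
A pair as in Theorem~\ref{absorb} absorbs no pair whose algebra is $\ZZ$, $\OO_\infty$, or $\OO_2$.
\end{cor}

\begin{rem}
This applies to $(C(X)\rtimes\Z,C(X))$ for every minimal homeomorphism of an infinite, finite-dimensional compact metric space, because such an action is free and has dynamic asymptotic dimension $1$ \cite[Theorem~3.1]{GWY}. The crossed product itself is $\ZZ$-stable, by \cite{GWY} and \cite{Win}.
\end{rem}

\section{The half-flip}
\label{flip}

\begin{defn}
Let $(B,C)$ be a pair, let $\phi,\psi\colon A\to B$ be homomorphisms, and let $m\ge1$. We write $\phi\precsim_m\psi$ if for every finite $F\subseteq A$ and $\epsilon>0$ there are normalizers $v_1,\dots,v_m\in B$ with
\[
\Bigl\|\phi(a)-\sum_{i=1}^m v_i^*\psi(a)v_i\Bigr\|<\epsilon\quad\text{for }a\in F.
\]
We write $\phi\sim_m\psi$ if both $\phi\precsim_m\psi$ and $\psi\precsim_m\phi$.
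\end{defn}

Since $0$ is a normalizer, these relations get weaker as $m$ grows. Since products of normalizers are normalizers, $\phi\precsim_m\psi\precsim_n\chi$ implies $\phi\precsim_{mn}\chi$. The relations are preserved under composition on the right with any homomorphism, and on the left with any homomorphism that takes normalizers to normalizers.

\begin{notn}
Define $\iota_1,\iota_2\colon A\to A\otimes A$ by $\iota_1(a)=a\otimes1$ and $\iota_2(a)=1\otimes a$. We say that $(A,D)$ has an \emph{$m$-colored half-flip} if $\iota_1\precsim_m\iota_2$ with respect to $D\otimes D$.
\end{notn}

\begin{thm}
\label{bound}
If $(A,D)$ has an $m$-colored half-flip, then $G$ is principal, $\dad G<m$, and $\dim X<m$. Moreover, $A$ is simple and has at most one tracial state.
\end{thm}

We first translate the hypothesis into a statement about $G$.

\begin{lem}
\label{sections}
Suppose that $(A,D)$ has an $m$-colored half-flip. Let $K\subseteq G$ be compact, let $\delta>0$, and let $y\in X$. Then for $i=1,\dots,m$ there are open sets $W_i,U_i\subseteq X$ with $\overline{W_i}\subseteq U_i$, and continuous maps $\alpha_i\colon U_i\to G$ and $\beta_i\colon U_i\to G_y$ with $s(\alpha_i(x))=x$, such that:
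\begin{enumerate}
\item the sets $W_i$ cover $X$;
\item if $\gamma\in K$ and $s(\gamma)\in W_i$, then $r(\gamma)\in U_i$ and
\begin{equation}
\label{trivialize}
\alpha_i(r(\gamma))\,\gamma=\alpha_i(s(\gamma));
\end{equation}
\item $d\bigl(x,r(\beta_i(x))\bigr)<\delta$ for $x\in W_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $8m\epsilon\le\min\{1,\delta\}$. Choose a finite set $F\subseteq A$ containing $1$ such that:
\begin{itemize}
\item for every $\gamma\in K$ there is $a\in F$ with $|a(\gamma)|=\|a\|=1$;
\item for every $x\in X$ there is a real function $g\in F\cap C(X)$ with $\|g-d(x,\cdot)\|<\epsilon$.
\end{itemize}
The first is possible because $K$ is covered by finitely many open bisections over which the line bundle is trivial, and the second because $X$ is compact. Take normalizers $v_1,\dots,v_m\in A\otimes A$ with
\begin{equation}
\label{approx}
\Bigl\|a\otimes1-\sum_i v_i^*(1\otimes a)v_i\Bigr\|<\epsilon\quad\text{for }a\in F.
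\end{equation}

Define continuous functions on $X$ by $f_i(x)=(v_i^*v_i)(x,y)^{1/2}$, and put
\[
U_i=\{x:f_i(x)>0\},\qquad W_i=\Bigl\{x:f_i(x)^2>\frac1{2m}\Bigr\}.
\]
For $x\in U_i$ let $(\alpha_i(x),\beta_i(x))$ be the unique element of $\supp v_i$ with source $(x,y)$. It depends continuously on $x$, because $\supp v_i$ is an open bisection, and $|v_i|$ has the value $f_i(x)$ there. Taking $a=1$ in \eqref{approx} gives
\begin{equation}
\label{partition}
\Bigl|1-\sum_i f_i(x)^2\Bigr|<\epsilon\quad\text{for }x\in X,
\end{equation}
and (1) follows.

For (2), let $\gamma\in K$, and choose $a\in F$ with $|a(\gamma)|=\|a\|=1$. Let $I$ be the set of those $i$ for which $s(\gamma),r(\gamma)\in U_i$ and \eqref{trivialize} holds. The section $1\otimes a$ vanishes at every element of $G\times G$ whose first coordinate is not a unit. By \eqref{conjugate}, the value of $v_i^*(1\otimes a)v_i$ at $(\gamma,y)$ is therefore $0$ for $i\notin I$, and has modulus at most $f_i(r(\gamma))f_i(s(\gamma))$ for $i\in I$. Evaluating \eqref{approx} at $(\gamma,y)$ and using \eqref{partition}, we get
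\[
1-\epsilon<\sum_{i\in I}f_i(r(\gamma))f_i(s(\gamma))
\le\frac{1+\epsilon}2+\frac12\sum_{i\in I}f_i(s(\gamma))^2.
\]
Thus the last sum exceeds $1-3\epsilon$, and so
\[
\sum_{i\notin I}f_i(s(\gamma))^2<4\epsilon\le\frac1{2m}.
\]
Hence $s(\gamma)\in W_i$ forces $i\in I$.

For (3), let $x\in X$ and choose $g\in F$ as above. Evaluating \eqref{approx} at the unit $(x,y)$ gives
\[
\sum_{i:\,x\in U_i}f_i(x)^2\,g\bigl(r(\beta_i(x))\bigr)<g(x)+\epsilon<2\epsilon.
\]
Together with \eqref{partition} this yields
\[
\sum_{i:\,x\in U_i}f_i(x)^2\,d\bigl(x,r(\beta_i(x))\bigr)<2\epsilon+\epsilon(1+\epsilon)\le4\epsilon.
\]
If $x\in W_i$, it follows that $d(x,r(\beta_i(x)))<8m\epsilon\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Given a compact set $K$ and $\delta>0$, apply Lemma~\ref{sections} with any $y$. If $\gamma\in K$ and $r(\gamma)=s(\gamma)$, choose $i$ with $s(\gamma)\in W_i$. Then \eqref{trivialize} shows that $\gamma$ is a unit. So $G$ is principal.

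The elements of $G$ that have source and range in $W_i$ and satisfy \eqref{trivialize} form a subgroupoid. It contains $K|_{W_i}$, and it is contained in the compact set $\alpha_i(\overline{W_i})\inv\alpha_i(\overline{W_i})$. So $\dad G<m$.

Since $G_y$ is discrete, $\beta_i$ is locally constant and takes finitely many values on $\overline{W_i}$. Its level sets divide $W_i$ into finitely many disjoint open sets, each of diameter at most $2\delta$. So $\dim X<m$.

The remaining assertions are proved as for the approximately inner flip of Effros and Rosenberg \cite{ER}. If $a\ne0$ lies in a closed ideal $J$, then $a\otimes1\in A\otimes J$, so the image of $a\otimes 1$ in $A\otimes(A/J)$ vanishes and $J=A$. Finally, let $\tau$ and $\tau'$ be tracial states, and let $a\ge0$. If $1,a\in F$ in \eqref{approx}, then $\|v_i\|^2\le1+\epsilon$, and applying $\tau\otimes\tau'$ gives
\[
\tau(a)\le m(1+\epsilon)\tau'(a)+\epsilon.
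\]
Hence $\tau\le m\tau'$. Taking $\tau'$ to be an extreme point, we get $\tau=\tau'$.
\end{proof}

\section{Strongly self-absorbing pairs}
\label{ssa}

\begin{defn}
Let $(A,D)$ be a pair with $A\ne\C$.
\begin{enumerate}
\item The pair is \emph{strongly self-absorbing} if there are an isomorphism $\phi\colon(A,D)\to(A,D)\otimes(A,D)$ and unitary normalizers $u_n\in A\otimes A$ such that $u_n^*(a\otimes1)u_n\to\phi(a)$ for all $a\in A$.
\item The pair is \emph{strongly self-absorbing with $m$ colors} if there is such an isomorphism $\phi$ with $\phi\sim_m\iota_1$.
\end{enumerate}
\end{defn}

Forgetting $D$ in (1) gives the definition of \cite{TW}. Clearly (1) implies (2) for every $m$.

\begin{thm}
\label{main}
Let $(A,D)$ be a pair with $A\ne\C$. For each $m\ge2$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(A,D)$ is strongly self-absorbing with $m$ colors;
\item[(b)] $(A,D)$ is an AF pair, $A$ is simple with a unique tracial state, and $A\cong A\otimes A$.
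\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[(c)] $(A,D)$ is strongly self-absorbing;
\item[(d)] $(A,D)$ is strongly self-absorbing with one color;
\item[(e)] $A$ is a strongly self-absorbing $C^*$-algebra, and $(A,D)$ is strongly self-absorbing with $m$ colors for some $m$;
\item[(f)] $(A,D)$ is isomorphic to the standard pair in a UHF algebra of infinite type.
\end{enumerate}
\end{thm}

The first lemma is the argument of \cite[Proposition~1.5]{TW}, keeping count of the colors.

\begin{lem}
\label{ssa flip}
A pair that is strongly self-absorbing with $m$ colors has an $m^3$-colored half-flip.
\end{lem}

\begin{proof}
Let $\phi$ be as in the definition, and put $\psi=\phi\inv\circ\iota_2$. Then
\[
\iota_2=\phi\circ\psi\sim_m\iota_1\circ\psi.
\]
Composing with the flip automorphism of $A\otimes A$ gives
\[
\iota_1\sim_m\iota_2\circ\psi.
\]
The map $\psi\otimes\id$ takes normalizers to normalizers, since it is $v\mapsto1\otimes v$ followed by the isomorphism of pairs $\phi\inv\otimes\id$. Composing the last relation with it gives
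\[
\iota_1\circ\psi\sim_m\iota_2\circ\psi.
\]
The three relations together give $\iota_1\sim_{m^3}\iota_2$.
\end{proof}

\begin{lem}
\label{two colors}
Let $(A,D)$ and $(B,C)$ be AF pairs, where $A$ has a unique tracial state and $B$ is simple and infinite-dimensional. Let $\phi,\psi\colon A\to B$ be injective homomorphisms that take $D$ into $C$ and normalizers to normalizers. Then $\phi\sim_2\psi$.
\end{lem}

\begin{proof}
Let $e^j_{kl}$ be the matrix units of one of the subalgebras $A_n$, where $j$ labels the summands. Since $B$ is simple, unital, and infinite-dimensional, $C$ has no minimal projections. So we can write $\phi(e^j_{11})=p^j_1+p^j_2$ with nonzero projections $p^j_i\in C$. Every tracial state $\tau$ of $B$ is faithful and satisfies $\tau\circ\phi=\tau\circ\psi$, so $\tau(p^j_i)<\tau(\psi(e^j_{11}))$. By Lemma~\ref{comparison} there are normalizers $w^j_i$ with
\[
(w^j_i)^*w^j_i=p^j_i\quad\text{and}\quad w^j_i(w^j_i)^*\le\psi(e^j_{11}).
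\]
For $i=1,2$ put
\[
v_i=\sum_{j,k}\psi(e^j_{k1})\,w^j_i\,\phi(e^j_{1k}).
\]
The terms are normalizers with mutually orthogonal initial projections and mutually orthogonal final projections, so $v_i$ is a normalizer. We have
\[
v_i^*\psi(e^j_{kl})v_i=\phi(e^j_{k1})\,p^j_i\,\phi(e^j_{1l}),
\]
and hence $v_1^*\psi(a)v_1+v_2^*\psi(a)v_2=\phi(a)$ for $a\in A_n$. Both sides are contractive in $a\in A$, and $n$ is arbitrary, so $\phi\precsim_2\psi$. The reverse relation follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(A,D)$ is strongly self-absorbing with $m$ colors, for some $m\ge1$. By Lemma~\ref{ssa flip} and Theorem~\ref{bound}, $G$ is principal, $\dim X$ and $\dad G$ are finite, and $A$ is simple with at most one tracial state. Since $(A,D)$ absorbs itself, it is an AF pair by Theorem~\ref{absorb}. In particular $A$ does have a tracial state, and (b) holds.

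Conversely, assume (b). The AF pairs $(A,D)$ and $(A,D)\otimes(A,D)$ have isomorphic algebras, so there is an isomorphism $\phi$ between them. As $A\cong A\otimes A$ and $A\ne\C$, the algebra $A$ is infinite-dimensional. Lemma~\ref{two colors} gives $\phi\sim_2\iota_1$, and (a) follows.

We have already noted that (c) implies (d). Assume (d), so that $v_n^*\iota_1(a)v_n\to\phi(a)$ for some sequence $(v_n)$ and all $a$. Then $v_n^*v_n\to1$. By the first paragraph $A\otimes A$ is AF, hence finite, so for large $n$ the isometries $v_n(v_n^*v_n)^{-1/2}$ are unitary. Thus $A$ is strongly self-absorbing, and (e) holds.

Assume (e). Again $(A,D)$ is an AF pair. By \cite[Proposition~1.5]{TW}, $\iota_1$ and $\iota_2$ are approximately unitarily equivalent, so
\[
x\otimes[1]=[1]\otimes x\quad\text{in }K_0(A\otimes A)=K_0(A)\otimes K_0(A)
\]
for every $x\in K_0(A)$. Since $K_0(A)$ is torsion-free and $[1]\neq0$, it has rank one. By Elliott's classification of AF algebras, $A$ is a UHF algebra or a matrix algebra, and $A\cong A\otimes A$ then forces it to be UHF of infinite type. This gives (f).

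Finally, assume (f). Write $A=\bigotimes_{j\in J}M_{n_j}$ with the standard diagonal, where every value of $n_j$ occurs infinitely often. A bijection from $J$ onto two disjoint copies of $J$ that preserves the numbers $n_j$ induces an isomorphism $\phi\colon(A,D)\to(A,D)\otimes(A,D)$. On any finite set of tensor factors, $\phi$ and $\iota_1$ differ by a permutation of finitely many tensor factors of $A\otimes A$. This permutation is implemented by a permutation matrix, which is a unitary normalizer. Hence (c) holds.
\end{proof}

\begin{cor}
\label{none}
Let $A$ be a strongly self-absorbing $C^*$-algebra that is not UHF, such as $\ZZ$, $\OO_\infty$, or $\OO_2$. Then no Cartan subalgebra of $A$ gives a strongly self-absorbing pair, even with finitely many colors.
\end{cor}

\begin{rem}
The corollary does not use the UCT, or any list of the strongly self-absorbing $C^*$-algebras. Note also that the two classes in Theorem~\ref{main} are different: the infinite tensor power of the AF algebra with dimension group $\Z+\theta\Z$, for $\theta$ irrational, satisfies (b) but is not UHF.
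\end{rem}

\section{Purely infinite groupoids}
\label{infinite}

A colored half-flip alone does not force a pair to be AF. When the unit space can be contracted into every open set, the number of colors needed is exactly what Theorem~\ref{bound} predicts.

\begin{hyp}
\label{contract}
In this section $G$ is principal, $X$ is a Cantor set, the twist is trivial, and every nonempty open subset of $X$ contains the range of a compact open bisection with source $X$.
\end{hyp}

\begin{thm}
\label{exact}
Assuming Hypothesis~\ref{contract}, $(A,D)$ has an $m$-colored half-flip if and only if $\dad G<m$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{bound}. For the other, suppose that $\dad G<m$. Let $F$ be a finite set of characteristic functions of compact open bisections, and let $K\supseteq X$ be a symmetric compact open set containing these bisections. Let $\epsilon>0$. By \cite[Proposition~7.1]{GWY} there are open sets $U_1,\dots,U_m$, such that each $K|_{U_i}$ generates a relatively compact subgroupoid, and continuous functions $f_i\colon X\to[0,1]$ supported in $U_i$, such that
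\[
\sum_i f_i^2=1\quad\text{and}\quad\bigl|f_i(r(\gamma))-f_i(s(\gamma))\bigr|<\epsilon\quad\text{for }\gamma\in K.
\]
Shrinking $U_i$, we may assume that it is clopen. Put $p_i=1_{U_i}$.

Fix $i$. As in the proof of Lemma~\ref{AF}, the subgroupoid generated by $K|_{U_i}$ is compact and open. By \cite[Lemma~3.4]{GPS} there is a finite system of matrix units $e^j_{kl}$, which are characteristic functions of nonempty compact open bisections, whose span has unit $p_i$ and contains $p_iFp_i$. Hypothesis~\ref{contract} provides normalizers $w_j$ with $w_j^*w_j=1$ and $w_jw_j^*\le e^j_{11}$. Put
\[
u_i=\sum_{j,k}e^j_{1k}\otimes e^j_{k1}w_j.
\]
The terms have mutually orthogonal initial projections and mutually orthogonal final projections, so $u_i$ is a normalizer. We have
\[
(1\otimes p_i)u_i=u_i\quad\text{and}\quad u_i^*(1\otimes e^j_{kl})u_i=e^j_{kl}\otimes1,
\]
and hence $u_i^*(1\otimes a)u_i=p_iap_i\otimes1$ for $a\in F$.

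Now put $v_i=u_i(f_i\otimes1)$. Then $\sum_iv_i^*v_i=1$, and for $a\in F$
\[
\Bigl\|a\otimes1-\sum_iv_i^*(1\otimes a)v_i\Bigr\|
=\Bigl\|\sum_if_i(f_ia-af_i)\Bigr\|\le m\epsilon.
\]
The characteristic functions of compact open bisections span a dense subspace of $A$, and the maps being compared are linear contractions, so $\iota_1\precsim_m\iota_2$.
\end{proof}

\section{Kirchberg's theorems}
\label{kirchberg}

Kirchberg's theorems \cite{KP} say that every exact $B$ embeds in $\OO_2$, that $\OO_2\otimes B\cong\OO_2$ if $B$ is simple and nuclear, and that $B\otimes\OO_\infty\cong B$ if $B$ is also purely infinite. Versions for pairs could conceivably hold without any strong self-absorption. We show that they do not.

By an \emph{embedding} of $(B,C)$ in $(A,D)$ we mean an injective homomorphism that takes $C$ into $D$ and normalizers to normalizers. If $(A,D)$ absorbs $(B,C)$, then $(B,C)$ embeds in $(A,D)$. Let $D_2$ be the standard Cartan subalgebra of $\OO_2$.

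\begin{thm}
\label{geneva}
\leavevmode
\begin{enumerate}
\item For every pair $(A,D)$ there is a diagonal $C\subseteq\OO_2$ with Cantor spectrum such that $(\OO_2,C)$ does not embed in $(A,D)$, and so is not absorbed by it.
\item The pair $(\OO_2,D_2)$ absorbs no pair whose algebra is infinite-dimensional.
\end{enumerate}
\end{thm}

Part (1) is a counting argument, like the one showing that no countable group contains all finitely generated groups. For irrational $\theta\in(0,1)$ let $Y_\theta\subseteq\{0,1\}^\Z$ be the Sturmian subshift in which the symbol $1$ has frequency $\theta$, and put
\[
(B_\theta,C_\theta)=\bigl(C(Y_\theta)\rtimes\Z,\,C(Y_\theta)\bigr).
\]
The shift acts freely and minimally, so $B_\theta$ is simple and nuclear, and $C_\theta$ is a diagonal.

\begin{lem}
\label{countable}
For a given pair $(A,D)$, there are only countably many $\theta$ such that $(B_\theta,C_\theta)$ embeds in $(A,D)$.
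\end{lem}

\begin{proof}
Given an embedding, let $p_0,p_1\in D$ be the images of the characteristic functions of the two cylinder sets at the origin, and let $u$ be the image of the unitary implementing the shift. A word $w_0\cdots w_n$ occurs in $Y_\theta$ if and only if
\[
\prod_{j=0}^n u^{-j}p_{w_j}u^j\ne0.
\]
Since $u$ is a unitary normalizer, $|u(\gamma)|=1$ for all $\gamma\in\supp u$, and so $\supp u$ is compact and open. The automorphism of $D$ implemented by $u$ depends only on $\supp u$. Hence $Y_\theta$, and with it $\theta$, is determined by the two compact open sets $\supp p_1$ and $\supp u$. A second countable space has only countably many compact open subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geneva}]
For (1), use Lemma~\ref{countable} to choose $\theta$ such that $(B_\theta,C_\theta)$ does not embed in $(A,D)$. Let $E\subseteq\OO_2$ be the diagonal of \cite{SW}. By \cite{KP} we have $B_\theta\otimes\OO_2\cong\OO_2$, and $C_\theta\otimes E$ is a diagonal with Cantor spectrum in this algebra. The resulting pair contains $(B_\theta,C_\theta)$, so it does not embed in $(A,D)$.

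For (2), let $G$ be the Weyl groupoid of $(\OO_2,D_2)$, that is, the groupoid of the one-sided full shift on two symbols. It is minimal, and its units with nontrivial isotropy are the eventually periodic sequences, which form a nonempty countable set. If $G\cong G\times H$, it follows that $H$ is minimal and $Y$ is countable. A countable compact Hausdorff space has an isolated point, and every orbit of $H$ contains this point, so all points of $Y$ are isolated. Thus $Y$ is finite. Since $C=C(Y)$ is maximal abelian in $B$, the algebra $B$ is finite-dimensional.
\end{proof}

\end{document}
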